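\documentclass[10pt]{article}

\usepackage[margin=26mm]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Shadows of Polytopes\\ and Unit Equations with Many Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
How many non-degenerate solutions can $x_1+\dots+x_n=1$ have in rational numbers composed of $s$ primes? For $n\geq3$, the known lower bound has exponent $1-1/n$, that is, it is $\exp(s^{1-1/n-o(1)})$, while heuristics suggest $1-1/(n+1)$. We improve the exponent for every $n\geq 3$, to $1-1/(n+\frac12-o(1))$ for large $n$. We also answer the two questions with which Kerber, Tichy and Weitzer end their paper on volumes of polytopes and unit equations. We classify all ways of writing a polytope as a shadow to which their volume formula applies. Non-trivial shadows can be recognized in polynomial time from the facets, the same problem is coNP-complete from the vertices, and the Birkhoff polytope of order at least four is not a non-trivial shadow.
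\end{abstract}

\section{Introduction}

\paragraph{Problem statement and results.}
Everest's asymptotic formula for sums of $S$-units~\cite{Everest} has a leading constant that is the volume of a polytope. Kerber, Tichy and Weitzer~\cite{KTW} computed it by showing that this \emph{Everest polytope} is the \emph{shadow} of a product of simplices, that is, its projection along a so-called spine. We treat two problems that their work leaves open, one on each side of this connection.

The geometric problem is posed at the end of~\cite{KTW}. How can one tell whether a given polytope is a shadow, and is the Birkhoff polytope one? Every polytope $Q$ is a shadow in a trivial way, namely of the convex hull of $Q$ and a transversal simplex. Such a lift contains $Q$ as a slice and says nothing about its volume. We describe all lifts in terms of one system of linear equations, and show that they all arise from a single universal lift (Main Theorem~\ref{mt:lifts}). This lift can be computed in polynomial time from the facets of $Q$. If only the vertices are given, it is coNP-complete to decide whether a non-trivial lift exists (Main Theorem~\ref{mt:recognition}). For the Everest polytope, the universal lift is the product of simplices found in~\cite{KTW}. For the Birkhoff polytope of order at least four, every lift is trivial (Main Theorem~\ref{mt:birkhoff}).

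The arithmetic problem concerns the vanishing sums, which Everest's count discards. For a finite set $S$ of primes, a rational \emph{$S$-unit} is a non-zero rational number whose numerator and denominator have no prime factor outside $S$. A solution of
\begin{equation}\label{eq:unit}
x_1+\dots+x_n=1
\end{equation}
is \emph{non-degenerate} if no non-empty subsum of the left side vanishes. Let $N_n(s)$ be the largest number of non-degenerate solutions in $S$-units, over all sets $S$ of at most $s$ primes. We prove (Main Theorem~\ref{mt:units}) that for all $n\geq2$ and $s\to\infty$,
\[
N_n(s)\geq\exp\bigl(s^{1-\alpha_n-o(1)}\bigr),\qquad\text{where $\alpha_n>0$ is defined by}\quad n\alpha_n+\lfloor n/2\rfloor\,\alpha_n^2=1 .
\]

\paragraph{Number theoretic background.}
The number $N_n(s)$ is at most exponential in $s$ for fixed $n$~\cite{ESS}. Erd\H{o}s, Stewart and Tijdeman~\cite{EST} proved a lower bound with exponent $1/2$ for $n=2$ and conjectured that the true exponent is $2/3$. Their heuristic suggests $1-1/(n+1)$ in general. Indeed, there are about $X^{\alpha}$ integers up to $X$ composed of primes below $(\log X)^{1/(1-\alpha)}$, and a signed sum of $n+1$ of them should vanish with probability about $1/X$. Evertse, Moree, Stewart and Tijdeman~\cite{EMST} proved the lower bound with exponent $1-1/n$ for all $n$. Konyagin and Soundararajan~\cite{KS} raised the exponent to $2-\sqrt2$ for $n=2$. To our knowledge, $1-1/n$ has remained the best exponent over $\Q$ for every $n\geq3$. The much larger lower bounds of Bloom, Sawin, Schildkraut and Zhelezov~\cite{BSSZ} use number fields of growing degree and do not apply to $\Q$.

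Since $1/\alpha_n=n+\lfloor n/2\rfloor\alpha_n$, our exponent exceeds $1-1/n$ for every $n$. As $n$ grows, it closes half of the gap to the heuristic value. The first values, truncated, are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$n$ & 2 & 3 & 4 & 5 & 6\\ \hline
previous exponent & 0.585 & 0.666 & 0.750 & 0.800 & 0.833\\
$1-\alpha_n$ & 0.585 & 0.697 & 0.775 & 0.813 & 0.845\\
heuristic exponent & 0.666 & 0.750 & 0.800 & 0.833 & 0.857
\end{tabular}
\end{center}
For $n=2$ we recover the bound of~\cite{KS}, and our proof starts from their idea of applying the box principle modulo smooth numbers. The device of fixing a popular coefficient goes back to~\cite{EST}. Two further points arise for $n\geq3$. The box principle now produces partially degenerate solutions, which could a priori form the majority, and we remove them by H\"older's inequality. For odd $n$ one term has no partner, and we use a variable coefficient on it to enlarge the modulus.

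\paragraph{Geometric background.}
The volume formula of~\cite{KTW} is an equality case of an inequality of Rogers and Shephard~\cite{RS}, and we work with all equality cases at once. The Everest polytope is a higher-order difference body of a simplex in the sense of Schneider~\cite{Schneider}, whose theorem also gives its volume. Spines generalize the special simplices of Athanasiadis~\cite{Athanasiadis}, for which de~Wolff~\cite{Wolff} gave a combinatorial classification. For Gorenstein polytopes, the link between special simplices and Minkowski sums is part of the theory of nef-partitions; see Batyrev and Nill~\cite{BN}. The linear system we use is the classical one for Minkowski summands, and the triangle rule below is Shephard's~\cite{Shephard,McMullen}. Our hardness proof is modelled on the proof that degeneracy of linear programs is NP-complete~\cite{CKM}.

\paragraph{Organization.}
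Section~\ref{sec:concepts} fixes the geometric notation, and Section~\ref{sec:lifts} classifies the lifts. Section~\ref{sec:recognition} treats recognition and the Everest polytope, and Section~\ref{sec:birkhoff} the Birkhoff polytope. Section~\ref{sec:units} proves the bound for unit equations and can be read on its own. Section~\ref{sec:conclusions} says what remains open.

\section{Geometric concepts}\label{sec:concepts}

Throughout, $Q\subseteq\R^e$ with $e\geq1$ is a full-dimensional polytope containing the origin. We call the origin the \emph{base point}; it may lie on the boundary of $Q$.

\paragraph{Outer facets.}
Let $G_1,\dots,G_m$ be the facets of $Q$ that do not contain the origin. We call them \emph{outer}. Let $a_i$ be the linear form that equals $1$ on $G_i$. The cones $C_i$ over the $G_i$ cover the cone $C$ over $Q$. The \emph{gauge} $g:=\max_i a_i$ equals $a_i$ on $C_i$, it is positive on $C\setminus\{0\}$, and $Q=\{y\in C\mid g(y)\leq1\}$. We call $ij$ an \emph{edge} if $G_i\cap G_j$ is a ridge of $Q$ (for $e=1$, the empty face is a ridge).

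\paragraph{Bends.}
A map $f\colon C\to\R^k$ is \emph{facetwise linear} if it agrees on each $C_i$ with a linear map $f_i$. For an edge $ij$, the cone $C_i\cap C_j$ spans the kernel of $a_i-a_j$. Hence
\begin{equation}\label{eq:bend}
f_i-f_j=(a_i-a_j)\,\kappa_{ij}(f)
\end{equation}
for a unique vector $\kappa_{ij}(f)\in\R^k$, the \emph{bend} of $f$ at $ij$. All bends of $g$ equal $1$.

\begin{lemma}\label{lem:bends}
Any linear maps $f_1,\dots,f_m$ that satisfy relations of the form~\eqref{eq:bend} on all edges define a facetwise linear map. A facetwise linear function $f\colon C\to\R$ is convex if and only if all its bends are non-negative, and linear if and only if they are all zero.
\end{lemma}

\begin{proof}
A generic segment in the interior of $C$ passes from a cone $C_j$ to a cone $C_i$ only if $ij$ is an edge, and it does so transversally.

Let $y\in C_i\cap C_j$. Join interior points of $C_i$ and $C_j$ close to $y$ by a generic segment. This segment meets only cones $C_l$ that contain $y$, and $a_l(y)=g(y)$ for all of these. So~\eqref{eq:bend} gives $f_i(y)=f_j(y)$, which proves the first claim.

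When a generic segment crosses from $C_j$ to $C_i$, the slope of $g$ jumps by a positive amount, and the slope of $f$ jumps by $\kappa_{ij}(f)$ times this amount. Every edge is crossed by some generic segment, and $f$ is continuous. This proves the other claims.
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $f$ be facetwise linear. Three edges $ij$, $jl$, $li$ have the same bend. If four edges form a cycle whose forms $a_i$ are the consecutive vertices of a non-degenerate parallelogram, then opposite edges have the same bend.
\end{lemma}

\begin{proof}
Summing~\eqref{eq:bend} over the triangle gives $(a_i-a_j)(\kappa_{ij}-\kappa_{li})+(a_j-a_l)(\kappa_{jl}-\kappa_{li})=0$. The forms $a_i,a_j,a_l$ are not collinear, since otherwise one of three facet inequalities would be redundant. So both coefficients vanish. The same summation works for the parallelogram.
\end{proof}

Let $W$ be the vector space of real facetwise linear functions, and let $W_0$ be the subspace spanned by $g$ and the linear forms. We call
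\[
r(Q):=\dim (W/W_0)
\]
the \emph{rank} of $Q$ with respect to its base point. If the base point is interior, restriction to the boundary identifies $W$ with the functions that are affine on each facet, and $W_0$ with the globally affine ones. In particular, all interior base points give the same rank.

\paragraph{Lifts and spines.}
A \emph{lift} of $Q$ is a convex body $P\subseteq\R^e\times\R^k$, $k\geq1$, that projects onto $Q$ and whose \emph{fiber} $F:=P_0$ is full-dimensional in $\R^k$. Here $P_y:=\{z\mid(y,z)\in P\}$. We call the lift \emph{exact} if
\begin{equation}\label{eq:exact}
\binom{e+k}{k}\vol(P)=\vol(F)\,\vol(Q),
\end{equation}
and \emph{trivial} if $P$ contains the graph of an affine map $Q\to\R^k$.

A set $U$ of vertices of a polytope $P$ is a \emph{spine} if every facet misses at most one point of $U$. The lifting theorem of~\cite{KTW} states that if $U$ is a spine with $k+1\geq2$ points and $Q$ is the orthogonal projection of $P$ along $U$, then~\eqref{eq:exact} holds with $\conv(U)$ in place of $F$. We then call $P$ a \emph{spinal} lift of $Q$.

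\section{Exact lifts}\label{sec:lifts}

For a facetwise linear map $c\colon C\to\R^k$ and a convex body $F\subseteq\R^k$, put
\[
P(c,F):=\bigl\{\bigl(y,\;c(y)+(1-g(y))z\bigr)\bigm| y\in Q,\ z\in F\bigr\}.
\]
The inequality in the next lemma is that of Rogers and Shephard~\cite{RS}.

\begin{lemma}\label{lem:fibers}
Every lift $P$ with fiber $F$ satisfies $\binom{e+k}{k}\vol(P)\geq\vol(F)\vol(Q)$. Equality holds if and only if $P=P(c,F)$ for a facetwise linear map $c$.
\end{lemma}

\begin{proof}
Let $w$ lie on an outer facet and let $0<t<1$. By convexity,
\begin{equation}\label{eq:incl}
P_{tw}\supseteq(1-t)F+tz\qquad\text{for every }z\in P_w .
\end{equation}
Thus $\vol(P_y)\geq(1-g(y))^k\vol(F)$. Since
\[
\int_Q(1-g(y))^k\,dy=\vol(Q)\int_0^1et^{e-1}(1-t)^k\,dt=\binom{e+k}{k}^{-1}\vol(Q),
\]
the inequality follows, and equality holds if $P=P(c,F)$.

Now assume equality. The function $\vol(P_y)^{1/k}$ is concave, hence continuous in the interior of $Q$, so it equals $(1-g(y))\vol(F)^{1/k}$ there. Let $w$ be in the relative interior of $G_i$. Then $tw$ is interior to $Q$, so~\eqref{eq:incl} is an equality for every $z\in P_w$. This forces $P_w$ to be a single point. Consequently, the part of $P$ over $G_i$ is the graph of an affine map on $G_i$. This map extends to a linear map $c_i$, because the hyperplane of $G_i$ avoids the origin. The maps $c_i$ agree on common faces and so define a facetwise linear map $c$. The compact set $P(c,F)$ is contained in $P$ by~\eqref{eq:incl}, and it coincides with $P$ over a dense open subset of $Q$. Hence it equals $P$.
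\end{proof}

A spinal lift has $F\supseteq\conv(U)$. The lemma and the lifting theorem therefore show that $F=\conv(U)$ and that the lift is exact. The next lemma gives the converse.

\begin{lemma}\label{lem:spinal}
Let $F$ be a simplex that contains all bends of $c$. Then $P:=P(c,F)$ is a polytope, and each of its facets misses at most one vertex of $\{0\}\times F$. If the bends lie in the interior of $F$, then the vertices of $\{0\}\times F$ are vertices of $P$, and so they form a spine.
\end{lemma}

\begin{proof}
Let $t_0,\dots,t_k$ be the barycentric coordinates of $F$, viewed as affine functions on $\R^k$. Put $g_l(y):=t_l(c(y))-t_l(0)+t_l(0)g(y)$. These functions are facetwise linear, their sum is $g$, and the bends of $g_l$ are $t_l(\kappa_{ij}(c))\geq0$. So $g_l$ is the maximum of its linear pieces on $C$. From
\[
t_l\bigl(c(y)+(1-g(y))z\bigr)=g_l(y)+(1-g(y))\,t_l(z)
\]
we obtain
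\begin{equation}\label{eq:spinal}
P=\{(y,z)\mid y\in C,\ t_l(z)\geq g_l(y)\text{ for all }l\}.
\end{equation}
A facet that comes from $C$ contains all of $\{0\}\times F$. Any other facet has an equation $t_l(z)=b(y)$ with $b$ linear, and so it contains all vertices of $\{0\}\times F$ but one.

If the bends are interior, then every $g_l-\delta g$ is convex for some $\delta>0$. Let $u$ be a vertex of $F$ and suppose that $(0,u)\pm(y,\zeta)\in P$. Choose $l$ with $t_l(u)=0$. Then $0\geq g_l(y)+g_l(-y)\geq\delta(g(y)+g(-y))$. Hence $y=0$, and then $\zeta=0$.
\end{proof}

\begin{maintheorem}[Classification of lifts]\label{mt:lifts}
Let $F\subseteq\R^k$ be a convex body, and put $r:=r(Q)$.
\begin{enumerate}
\item[(i)] The exact lifts of $Q$ with fiber $F$ are precisely the sets $P(c,F)$ where $c$ is facetwise linear and all bends of $c$ lie in $F$. Such a lift is trivial if and only if all bends of $c$ are equal.
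\item[(ii)] If $r=0$, every exact lift is trivial. If $r\geq1$, there are non-trivial spinal lifts with spines of every size at least two.
\item[(iii)] If $r\geq1$, there is a polytope $P^*\subseteq\R^e\times\R^r$ that is an exact lift of $Q$ and has the following universal property. Every exact lift with fiber $F$ is the convex hull of $\{0\}\times F$ and the image of $P^*$ under an affine map that preserves the first $e$ coordinates.
\end{enumerate}
\end{maintheorem}

\begin{proof}
(i) By Lemma~\ref{lem:fibers}, we have to decide when $P(c,F)$ is convex. Let $h_F$ be the support function of $F$. The slice over $y$ is convex, and its support function at $u$ is $\langle u,c(y)\rangle+(1-g(y))h_F(u)$. So $P(c,F)$ is convex if and only if this is concave in $y$ for every $u$. By Lemma~\ref{lem:bends}, this means $\langle u,\kappa_{ij}(c)\rangle\leq h_F(u)$ for all $u$ and all edges, that is, $\kappa_{ij}(c)\in F$.

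If all bends equal $p\in F$, then $L:=c-gp$ is linear, and $P(c,F)$ contains the graph of $L+p=c+(1-g)p$. Conversely, suppose that $P(c,F)$ contains the graph of $L+p$ with $L$ linear. Then $c=L+p$ on the outer facets. By homogeneity $c=L+gp$, so all bends equal $p$.

(ii) By Lemma~\ref{lem:bends}, all bends of $c$ are equal if and only if every coordinate of $c$ lies in $W_0$. This is automatic if $r=0$. If $r\geq1$, choose $c$ with a coordinate outside $W_0$ and apply Lemma~\ref{lem:spinal} to a large simplex.

(iii) Let the coordinates of $c^*\colon C\to\R^r$ represent a basis of $W/W_0$, and let $F^*$ be the convex hull of the bends of $c^*$. If $\langle u,\kappa_{ij}(c^*)\rangle$ does not depend on the edge, then $\langle u,c^*\rangle\in W_0$, and so $u=0$. Hence $F^*$ is full-dimensional, and $P^*:=P(c^*,F^*)$ is an exact lift. Every exact lift is the convex hull of its fiber and of the points $(w,c(w))$ with $w$ a vertex of an outer facet. In particular, $P^*$ is a polytope.

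Given an exact lift $P(c,F)$, write $c=Tc^*+gp+L$ with linear maps $T$, $L$ and $p\in\R^k$. The bends of $c$ are $T\kappa_{ij}(c^*)+p$, so $TF^*+p\subseteq F$. Therefore $(y,z)\mapsto(y,Tz+p+Ly)$ maps $P^*$ into $P(c,F)$. The image contains all points $(w,c(w))$, which proves the claim.
\end{proof}

If the base point is interior, then $g$ is the support function of the polar $Q^\circ$, and the functions $g_l$ in~\eqref{eq:spinal} are the support functions of polytopes whose Minkowski sum is $Q^\circ$. So in this case $Q$ is a non-trivial shadow if and only if $Q^\circ$ is Minkowski decomposable.

\section{Recognizing shadows}\label{sec:recognition}

\begin{maintheorem}[Recognition]\label{mt:recognition}
Given rational inequalities for $Q$, one can compute $r(Q)$, and for $r(Q)\geq 1$ the data $c^*$ and $F^*$ of the universal lift, in polynomial time. Given the rational vertices of a polytope with interior base point, it is coNP-complete to decide whether it has a non-trivial spinal lift.
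\end{maintheorem}

\begin{proof}
From the inequalities, linear programming yields the outer facets and decides which pairs are edges. By Lemma~\ref{lem:bends}, $W$ is the solution space of the linear system~\eqref{eq:bend} in the unknowns $f_i$ and $\kappa_{ij}$. Gaussian elimination gives $r(Q)$, the map $c^*$, and its bends, which span $F^*$.

For the second claim, we show that deciding $r(Q)=0$ is NP-complete. An element of $W$ is given by its values on the vertices, and each facet imposes linear conditions on these values. If $r(Q)=0$, then a list of facets, no longer than the number of vertices, already cuts the solution space down to $W_0$. Such a list can be checked in polynomial time, so the problem is in NP.

For hardness, take a Subset Sum instance, given by positive integers $w_1,\dots,w_N$ and $b<\sum w_i$. Let $R\subseteq\R^{N+1}$ be defined by
\[
0\leq x_i\leq t\quad(1\leq i\leq N),\qquad t\leq1,\qquad 2\langle w,x\rangle+(1-2b)t\leq1 .
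\]
This is a pyramid over the unit cube, cut by one more inequality. The cut is slack at the apex and at the base vertex $x=0$, and it removes the base vertex $x=(1,\dots,1)$. So all $2N+2$ inequalities define facets. The point with $t=\frac12$ and $x_i=1/(4\sum w_j)$ is interior. Let $Q$ be the polar of $R$ about this point; its vertices can be written down in polynomial time.

An element $f\in W$ assigns a number $f(p)$ to the normal $p$ of each inequality. The only condition is that for each vertex of $R$, some linear form agrees with $f$ on the normals of the inequalities tight at that vertex. Modulo linear forms, $g$ assigns to each normal its right-hand side. The first $2N$ inequalities are all tight at the apex, and their normals span $\R^{N+1}$. So each class in $W/W_0$ has a unique representative that vanishes on the first $2N+1$ normals. Hence $r(Q)\leq1$, with equality if and only if the value $1$ on the last normal $p_*$ is admissible.

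This value is admissible if and only if, at each vertex $v$ of $R$ on the cutting hyperplane, $p_*$ lies outside the span of the other tight normals. All tight normals together span $\R^{N+1}$, so this says that $v$ is not a vertex of the pyramid. The vertices of the pyramid on the cutting hyperplane are the points $(x,1)$ with $x\in\{0,1\}^N$ and $\langle w,x\rangle=b$. Thus $r(Q)=0$ if and only if the instance has a solution.
\end{proof}

\paragraph{The Everest polytope.}
We check that the algorithm finds the lift used in~\cite{KTW}. Consider real matrices $x=(x_{iv})$, with $0\leq i\leq n$ and $0\leq v\leq s$, whose row $0$ vanishes and whose rows have sum zero. Put $g_v(x):=\max_ix_{iv}$. The Everest polytope $\cE_{n,s}$ has gauge $g=g_0+\dots+g_s$.

\begin{theorem}\label{thm:everest}
For $n,s\geq2$, the polytope $\cE_{n,s}$ has rank $s$, and its universal lift is affinely equivalent to a product of $n+1$ simplices of dimension $s$.
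\end{theorem}

\begin{proof}
The substitution $y_{iv}=g_v(x)-x_{iv}$ identifies the boundary of $\cE_{n,s}$ with the non-negative matrices that have row sums $1$ and a zero in each column. Any zero pattern that meets every column and fills no row occurs. So the facets correspond to the non-constant words $\iota\in\{0,\dots,n\}^{s+1}$, with $a_\iota=\sum_vx_{\iota_v,v}$. Two such words that differ only in position $v$ form an edge, which we call a $v$-edge.

Let $f\in W$. Fix $v$ and a \emph{context}, that is, the letters in the other $s$ positions. All letters are admissible in position $v$, except for one if the context is constant. By the triangle rule of Lemma~\ref{lem:cycles}, all $v$-edges with this context have the same bend. If two contexts differ in one letter, at most one of them is constant, so two letters are admissible for both. The four resulting forms make a parallelogram. It is non-degenerate because, for $s\geq2$, two columns of $x$ can be chosen independently. Hence all $v$-edges have a common bend $\kappa_v$.

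The function $g_w$ has bend $1$ on $w$-edges and bend $0$ on $v$-edges for $v\neq w$. So $f-\sum_v\kappa_vg_v$ has bend zero on all these edges. They connect all non-constant words, because any two neighbours of a constant word are adjacent or have a common non-constant neighbour. Therefore $f-\sum_v\kappa_vg_v$ is linear. It follows that the rank is $s$ and that we may take $c^*=(g_1,\dots,g_s)$.

Since the $g_v$ are convex with sum $g$, all bends of $c^*$ lie in the standard simplex, and the $v$-edges give its vertices. By~\eqref{eq:spinal}, $P^*=\{(x,t)\mid t_v\geq x_{iv}\text{ for all }i,v,\ \sum_vt_v=1\}$. The substitution $y_{iv}=t_v-x_{iv}$ turns this into the set of non-negative matrices with row sums $1$.
\end{proof}

\section{Lifting the Birkhoff polytope}\label{sec:birkhoff}

Let $\cB_n$ be the polytope of doubly stochastic $n\times n$ matrices, considered in its affine hull.

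\begin{maintheorem}\label{mt:birkhoff}
Let $n\geq4$. For every base point, every exact lift of $\cB_n$ is trivial. Moreover, let $P_0=\cB_n,P_1,\dots,P_t$ be polytopes, each an exact lift of its predecessor with respect to an interior base point. Then $P_t$ contains the graph of an affine map on $\cB_n$.
\end{maintheorem}

\begin{proof}
The facets of $\cB_n$ are given by $x_{ab}=0$. Let $H$ be $K_{n,n}$ with two edges deleted. Every edge of $H$ lies in a perfect matching of $H$: after removing its endpoints, we are left with $K_{n-1,n-1}$ minus at most two edges, and $K_{n-1,n-1}$ has $n-1\geq3$ disjoint perfect matchings. As $H$ is connected, the doubly stochastic matrices supported on $H$ form a face of dimension $(n^2-2)-(2n-1)=\dim\cB_n-2$. So any two facets meet in a ridge.

Whatever the base point, any two outer facets therefore form an edge. By Lemma~\ref{lem:cycles}, all bends of a facetwise linear map are equal, and Main Theorem~\ref{mt:lifts} gives the first claim.

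For the second claim, assume inductively that $\sigma\colon\cB_n\to P_j$ is an affine right inverse of the projection, and write $P_{j+1}=P(c,F)$. The image under $\sigma$ of a facet of $\cB_n$ is a convex subset of the boundary of $P_j$. It thus lies in a facet of $P_j$, and this facet is outer. So $c\circ\sigma$ is affine on each facet of $\cB_n$. Since $\cB_n$ has rank zero, $c\circ\sigma$ agrees on the boundary of $\cB_n$ with an affine map $\zeta$. Then $(\sigma,\zeta)$ maps the boundary of $\cB_n$ into $P_{j+1}$, and by convexity it maps all of $\cB_n$ into $P_{j+1}$.
\end{proof}

The bound $n\geq4$ is needed. The polytope $\cB_3$ is simplicial with six vertices in dimension four, so it has rank one for an interior base point.

\section{Unit equations with many solutions}\label{sec:units}

We call a relation $z_0+\dots+z_j=0$ between non-zero numbers \emph{minimal} if no non-empty proper subsum vanishes. Up to scaling, minimal relations between $S$-units are the same as non-degenerate solutions of~\eqref{eq:unit} in $j$ unknowns.

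\begin{maintheorem}\label{mt:units}
Let $n\geq2$, and let $\alpha_n$ be the positive root of $n\alpha+\lfloor n/2\rfloor\alpha^2=1$. For every $\beta<1-\alpha_n$ and all sufficiently large $s$,
\[
N_n(s)\geq\exp(s^\beta).
\]
\end{maintheorem}

The same bound follows for $a_1x_1+\dots+a_nx_n=1$ with any fixed non-zero rational coefficients, by adding their prime factors to $S$. We first show that shorter equations cannot have more solutions.

\begin{lemma}\label{lem:monotone}
For all $j\geq1$ and all $s$, we have $N_{j+1}(s+2^j+2)\geq N_j(s)$.
\end{lemma}

\begin{proof}
In a non-degenerate solution, replace $x_1$ by the two terms $\lambda x_1$ and $(1-\lambda)x_1$. A vanishing subsum must contain exactly one of them, and this excludes at most $2^j$ values of $\lambda$. So some integer $\lambda$ with $2\leq\lambda\leq2^j+2$ gives a non-degenerate solution, from which the old one can be recovered. It remains to add the primes up to $2^j+2$ to $S$.
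\end{proof}

\paragraph{Parameters.}
Put $h:=\lfloor n/2\rfloor$. Fix $\alpha>\alpha_n$ close to $\alpha_n$, and put $\rho:=0$ if $n$ is even and $\rho:=\alpha$ if $n$ is odd. We require
\begin{equation}\label{eq:param}
1-\alpha>\beta\qquad\text{and}\qquad(1+\alpha)(h\alpha+\rho)<1 .
\end{equation}
Both hold at $\alpha=\alpha_n$, and hence nearby. Indeed, at $\alpha_n$ the second left side equals $1-h\alpha_n$ for even $n$, and $1-h\alpha_n+\alpha_n^2$ for odd $n$. Next fix $\eta$ and $\varepsilon$ with
\begin{equation}\label{eq:eta}
0<\eta<h\alpha,\qquad n\alpha+h\alpha^2>1+2\eta,\qquad \varepsilon:=\frac{\eta}{2h}.
\end{equation}
From now on $s\to\infty$, and implied constants depend only on $n$. Put
\[
X:=\exp(s^{1-\alpha}),\qquad R:=\lfloor X^\rho\rfloor,\qquad M:=X^{h\alpha+\rho-\eta}.
\]
Since $X^\varepsilon\geq\exp(s^\beta)$ for large $s$, it suffices to derive a contradiction from $N_n(s)\leq X^\varepsilon$. By Lemma~\ref{lem:monotone}, this assumption gives
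\begin{equation}\label{eq:assume}
N_j(s/2)\leq X^\varepsilon\qquad(1\leq j\leq n).
\end{equation}

\paragraph{Three sets of smooth numbers.}
Choose three disjoint sets of primes in $(s/2,s]$, each of size $t\asymp s/\log s$. Let $Y=X^\theta$ with $\theta>0$ fixed, and consider the products of $u:=\lfloor\log Y/\log s\rfloor$ distinct primes from one of these sets. They are at most $Y$ and at least $(s/2)^u=Y^{1-o(1)}$. Since $t/u=s^{\alpha+o(1)}$, their number is $\binom tu=Y^{\alpha+o(1)}$.

Let $\cA$ be these products for the first set of primes and $Y=X$. Let $\cM$ be those for the second set and $Y=M$. For odd $n$, let $\cL$ be those for the third set and $Y=X^{1-\alpha}$; for even $n$, put $\cL:=\{1\}$. Elements of different sets are coprime. In both cases,
\begin{equation}\label{eq:sizes}
\abs{\cA}=X^{\alpha+o(1)},\qquad\abs{\cA}^{2h}\abs{\cM}\abs{\cL}=X^{n\alpha+h\alpha^2-\alpha\eta+o(1)}.
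\end{equation}

We count solutions of
\begin{equation}\label{eq:main}
x_1+\dots+x_h-x_{h+1}-\dots-x_{2h}+r\ell-cm=0
\end{equation}
with $x_i\in\cA$, $\ell\in\cL$, $m\in\cM$, and integers $r,c$ with $\abs{r}<R$. For even $n$ this forces $r=0$, so~\eqref{eq:main} always has at most $n+1$ non-zero terms. As $\abs{r\ell}\leq X$, every solution satisfies
\[
\abs{c}\leq Z:=\frac{(h+1)X}{\min\cM}=\frac{X^{1+o(1)}}{M}.
\]
We call a solution \emph{good} if no non-empty subsum of the first $2h$ terms vanishes.

\begin{lemma}\label{lem:lower}
Assume~\eqref{eq:assume}. For large $s$ and each pair $(m,\ell)\in\cM\times\cL$, there are at least $\abs{\cA}^{2h}R/(2M)$ good solutions.
\end{lemma}

\begin{proof}
Let $E$ be the number of tuples $(x_1,\dots,x_{2h},r_1,r_2)\in\cA^{2h}\times\{1,\dots,R\}^2$ with
\begin{equation}\label{eq:cong}
x_1+\dots+x_h+r_1\ell\equiv x_{h+1}+\dots+x_{2h}+r_2\ell\pmod m .
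\end{equation}
For $\xi$ modulo $m$, put
\[
f(\xi):=\sum_{x\in\cA}e^{2\pi i\xi x/m},\qquad\nu(\xi):=\frac1m\Bigl\lvert\sum_{r=1}^Re^{2\pi i\xi r\ell/m}\Bigr\rvert^2 .
\]
By orthogonality, $E=\sum_\xi\abs{f(\xi)}^{2h}\nu(\xi)$, and the term $\xi=0$ gives
\begin{equation}\label{eq:E}
E\geq\abs{\cA}^{2h}R^2/M .
\end{equation}
We also have $\sum_\xi\nu(\xi)=R$, because $\ell$ is coprime to $m$ and $R\leq m$. The last inequality holds since $\eta<h\alpha$.

Fix a non-empty set $J$ of $j$ among the first $2h$ terms of~\eqref{eq:main}. We bound the number $E_J$ of tuples in~\eqref{eq:cong} for which the terms in $J$ have sum zero.

Such a sum splits into at most $j/2$ minimal relations. All of them involve only primes up to $s$, and there are fewer than $s/2$ of these. A minimal relation is determined by its ratios and one of its terms, so by~\eqref{eq:assume} there are at most $X^\varepsilon\abs{\cA}$ choices for each. Hence there are $O\bigl((X^\varepsilon\abs{\cA})^{j/2}\bigr)$ choices for the variables in $J$.

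The remaining variables satisfy~\eqref{eq:cong} with the terms in $J$ deleted. By orthogonality and H\"older's inequality, the number of choices for them is at most
\[
\sum_\xi\abs{f(\xi)}^{2h-j}\nu(\xi)\leq E^{1-j/(2h)}R^{j/(2h)} .
\]
Together with~\eqref{eq:E}, this yields
\[
\frac{E_J}{E}\ll\left(\frac{X^{h\varepsilon}\abs{\cA}^hR}{E}\right)^{j/(2h)}\leq\left(\frac{X^{h\varepsilon}M}{\abs{\cA}^hR}\right)^{j/(2h)}=\left(X^{-\eta/2+o(1)}\right)^{j/(2h)}=o(1).
\]
There are boundedly many sets $J$. So at least $E/2$ tuples give good solutions of~\eqref{eq:main} with $r=r_1-r_2$. Each solution arises from at most $R$ pairs $(r_1,r_2)$, and the claim follows from~\eqref{eq:E}.
\end{proof}

\begin{lemma}\label{lem:upper}
Assume~\eqref{eq:assume}. For large $s$, the total number of good solutions is $O(X^{2\varepsilon}RZ)$.
\end{lemma}

\begin{proof}
Fix $r$ and $c$. They are not both zero, as otherwise no solution is good. Let $S$ consist of the primes up to $s$ and the prime factors of the non-zero numbers among $r$ and $c$. Then $\abs{S}\leq\pi(s)+O(\log X)\leq s/2$.

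Split the non-zero terms of a good solution into minimal relations, which can be done in boundedly many ways. Each relation contains $r\ell$ or $-cm$, since the solution is good. So there are at most two relations. Each of them also contains some $\pm x_i$. Otherwise it would be $r\ell-cm=0$, and the first $2h$ terms would have sum zero.

By~\eqref{eq:assume}, there are at most $X^\varepsilon$ choices for the ratios within each relation. These ratios determine all variables of the relation. Indeed, as $r$ and $c$ are fixed, they give a fraction $x_i/m$ or $x_i/\ell$, which is in lowest terms. This determines $x_i$, and with it the other terms.

So the pair $(r,c)$ contributes $O(X^{2\varepsilon})$ good solutions if $rc\neq0$. If $r=0$, the variable $\ell$ is free and we lose a factor $\abs{\cL}$. If $c=0$, we lose a factor $\abs{\cM}$. The total is
\[
O\bigl(X^{2\varepsilon}(RZ+Z\abs{\cL}+R\abs{\cM})\bigr).
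\]
Now $\abs{\cL}\leq R$: for even $n$ both sides are $1$, and for odd $n$ we have $\abs{\cL}=X^{\alpha(1-\alpha)+o(1)}$. Finally, $\abs{\cM}=M^{\alpha+o(1)}\leq Z$ by~\eqref{eq:param}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:units}]
Suppose that~\eqref{eq:assume} holds for arbitrarily large $s$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
\abs{\cA}^{2h}\abs{\cM}\abs{\cL}\,\frac{R}{M}\ll X^{2\varepsilon}RZ=X^{1+2\varepsilon+o(1)}\,\frac RM .
\]
By~\eqref{eq:sizes}, this implies $n\alpha+h\alpha^2\leq1+2\varepsilon+\alpha\eta<1+2\eta$, which contradicts~\eqref{eq:eta}.
\end{proof}

\section{Conclusions and further remarks}\label{sec:conclusions}

Main Theorems~\ref{mt:lifts} and~\ref{mt:recognition} turn the search for a lift into linear algebra, and they settle both closing questions of~\cite{KTW}. For the Birkhoff polytope the answer is negative. We have not determined its volume. We have shown that it cannot be obtained from a non-trivial exact lift, with a fiber of any shape or dimension.

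Main Theorem~\ref{mt:units} falls short of the heuristic exponent $1-1/(n+1)$. The loss occurs in Lemma~\ref{lem:lower}. For even $n$, the box principle yields non-trivial congruences only for moduli up to $\abs{\cA}^h$, the square root of the number of available tuples. As a result, only about half of the last term of~\eqref{eq:main}, on a logarithmic scale, is made smooth. Reaching the heuristic exponent in this way would require many solutions of these congruences for smooth moduli close to $X$. This remains open, as it does for $n=2$.

\end{document}
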